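\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{thm3}{Theorem 3}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
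\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\kw}{\mathrm{kw}}
\newcommand{\KW}{\mathrm{KW}}
\newcommand{\dual}{^{\vee}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Euler classes and covers of Witt degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Auel proved that a vector bundle of rank 4 with vanishing Witt-theoretic Euler class has a sub- or quotient line bundle, provided that 2 is invertible and every stably metabolic form on the base is metabolic. We find the form that this theorem takes without those hypotheses. Over any scheme with an ample line bundle, the class vanishes if and only if the bundle acquires a quotient line bundle on a finite flat cover carrying a trace form of Witt class 1. The same holds in rank 2 and in odd rank. In even rank $r\geq 6$, with 2 invertible, it holds for flat families of relative dimension $4\lfloor (r-1)/4\rfloor$, and this dimension is the least possible.
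\end{abstract}

\maketitle

\section{Introduction}

Let $\VV$ be a vector bundle of rank $r$ on a scheme $X$. If $r=2s$, the wedge product makes $\ext{s}\VV$ into a regular $\det\VV$-valued form $\lambda^s\VV$, quadratic for even $s$ and alternating for odd $s$. Write $\lambda(\VV)$ for its Witt class, and put $\lambda(\VV)=0$ if $r$ is odd. When 2 is invertible, $\lambda(\VV)$ agrees up to a sign and a twist with the Euler class $e(\VV)\in W^r(X,\det\VV\dual)$.

A sub- or quotient line bundle of $\VV$ forces $\lambda(\VV)=0$. In rank 4 and with 2 invertible, Auel \cite[Thms.~1, 2]{auel} showed that such a line bundle exists exactly when $\lambda^2\VV$ is metabolic. He deduced that it exists whenever $e(\VV)=0$, under the hypothesis (sM) that all stably metabolic forms on $X$ are metabolic. Without (sM) this conclusion is false, even on $\P^4$ (see \S\ref{subsec:sM}). We determine what the vanishing of the Euler class means in general.

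An \textsl{oriented cover} is a finite locally free morphism $f:Y\to X$ together with a square root $M$ of its dualizing sheaf. Duality puts a regular symmetric form on $f_*M$, and we call its class in the Witt ring $W(X)$ the \textsl{Witt degree} of the cover. Our first result (see Corollary~\ref{cor:main}) assumes neither (sM), nor regularity, nor that 2 is invertible.

\begin{thm1}
Let $X$ be a scheme with an ample line bundle and $\VV$ a vector bundle of rank 4 on $X$. Then $\lambda(\VV)=0$ if and only if $\VV$ acquires a quotient line bundle on an oriented cover of Witt degree $1$.
\end{thm1}

This is one case of a description of the whole annihilator of the Euler class in every rank. The Witt degree is also defined for \textsl{oriented families} of relative dimension $4j$, using the middle cohomology of $M$ (Definition~\ref{def:family}). Put
$$
d(r)=\begin{cases} 0 & \text{if $r$ is odd,}\\ 4\lfloor (r-1)/4\rfloor & \text{if $r$ is even.}\end{cases}
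$$

\begin{thm2}
Let $X$ be a scheme with an ample line bundle and $\VV$ a vector bundle of rank $r\geq1$ on $X$. If $d(r)>0$, assume that 2 is invertible. A class $\alpha\in W(X)$ satisfies $\alpha\cdot\lambda(\VV)=0$ if and only if $\VV$ acquires a quotient line bundle on an oriented family of dimension $d(r)$ and Witt degree $\alpha$.
\end{thm2}

Both theorems hold equally for sub-line bundles. The dimension $d(r)$ is optimal in every rank (see Theorem~\ref{thm:optimal}). In particular, the statement of Theorem~1 is valid in rank $r$ exactly when $r$ is odd or $r\leq4$.

\begin{thm3}
For every even $r\geq6$ there is a vector bundle $\VV$ of rank $r$ on a smooth affine complex variety, with $\lambda(\VV)=0$, that acquires no sub- or quotient line bundle on any oriented family of Witt degree $1$ and dimension less than $d(r)$.
\end{thm3}

Apart from \cite{auel}, the closest earlier result is the projective bundle theorem of Walter \cite{walter} and Nenashev \cite{nenashev}; see Hoyois--Land \cite{HL} for a very general version. For even $r$, it identifies the annihilator of $e(\VV)$ with the image of the push-forward from $\P(\VV)$. The classes pushed forward there are self-dual complexes, with no control on their supports. The point of Theorem~2 is that a line bundle on a flat family of dimension $d(r)$ suffices. Two further results are related. If orientations are ignored, finite flat covers that split $\VV$ always exist over an affine base, by Gabber--Liu--Lorenzini \cite[\S6]{GLL}. Oriented Gorenstein algebras model hermitian $K$-theory up to motivic equivalence and group completion, by Hoyois--Jelisiejew--Nardin--Yakerson \cite{HJNY}.

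In rank 4 the proof runs as follows. A stable lagrangian of $\lambda^2\VV$ and the tautological lagrangian form a pair of lagrangians on $\P(\VV)$. We stabilize this pair and move it into general position on every fiber. By the theory of Buchsbaum--Eisenbud \cite{BE} and Eisenbud--Popescu--Walter \cite{EPW}, its degeneracy locus is Gorenstein of codimension 3, and this locus is the cover. Theorem~3 is proved with Borel classes in connective Witt theory.

The last two subsections answer two questions discussed in \cite[\S4.2--4.3]{auel}, both negatively. Proper varieties need not satisfy (sM), and the Grothendieck--Witt Euler class does not detect free summands on smooth affine varieties of dimension $\geq4$. We do not know whether the ample line bundle can be dispensed with in Theorems~1 and~2, or whether the ``if'' part of Theorem~2 needs 2 to be invertible when $d(r)>0$.

\section{Middle exterior powers and oriented families}

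\subsection{Forms}

All forms are regular and take values in a line bundle, and subbundles are locally direct summands. A \textsl{lagrangian} is a subbundle equal to its own orthogonal; in the quadratic case we also require the quadratic form to vanish on it. A form with a lagrangian is \textsl{metabolic}. For each type of form and each value line bundle, the Witt group is the quotient of the monoid of forms by the metabolic ones. These groups are modules over the Witt ring $W(X)$ of $\OO_X$-valued symmetric bilinear forms. If $\Lambda$ is a totally isotropic subbundle of a form, then $\Lambda^\perp/\Lambda$ has the same Witt class as that form \cite{knebusch}. We write $H(\FF)$ for the hyperbolic form on $\FF$.

For even $s$, the quadratic form $\lambda^s\VV$ is characterized by having the wedge product as its polar form and vanishing on decomposable vectors \cite[Prop.~10.12]{KMRT}. For any $s$, a subbundle $\WW\subset\VV$ of corank 1 gives the lagrangian $\ext{s}\WW$, and a sub-line bundle $\NN$ gives the lagrangian $\NN\wedge\ext{s-1}\VV$. This is ``Pascal's rule'' \cite[Prop.~2.6]{auel}. Up to sign, $\lambda^s\VV\dual$ is the twist of $\lambda^s\VV$ by $\det\VV\dual$, so $\lambda(\VV)$ and $\lambda(\VV\dual)$ have the same annihilator. If 2 is invertible, then $e(\VV)=\pm\lambda(\VV\dual)$ in Balmer's group $W^r(X,\det\VV\dual)$ by \cite[Prop.~14]{FS}.

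We first note that \cite[Thm.~1]{auel} needs no hypothesis on 2. The argument is the classical Klein correspondence.

\begin{proposition}\label{prop:klein}
A vector bundle $\VV$ of rank 4 on a connected scheme $X$ has a sub- or quotient line bundle if and only if the quadratic form $\lambda^2\VV$ is metabolic.
\end{proposition}
\begin{proof}
Let $\FF$ be a lagrangian. Its fiber at a point $x$ is a 3-dimensional space of decomposable bivectors. It is therefore either $e_0\wedge\VV(x)$ for a vector $e_0$, or the exterior square of a hyperplane. In the first case, extend $e_0$ to a local basis and put $\WW=\langle e_1,e_2,e_3\rangle$. Near $x$, the lagrangian $\FF$ is the graph of an alternating map $e_0\wedge\WW\to\ext2\WW$. Every such map has the form $e_0\wedge v\mapsto w\wedge v$ with $w\in\WW$. Hence $\FF=(e_0+w)\wedge\VV$, and the subsheaf $\{v: v\wedge\FF=0\}$ is the sub-line bundle spanned by $e_0+w$. The second case is dual and gives a quotient line bundle. Each case is an open condition, so only one occurs on $X$. The converse is Pascal's rule.
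\end{proof}

A scheme with an ample line bundle is a filtered limit of quasi-projective $\Z$-schemes along affine maps \cite[App.~C]{TT}. All of our data are finitely presented, so we may replace $X$ by such a scheme when convenient.

\subsection{The Witt degree}

\begin{definition}\label{def:family}
An \textsl{oriented family of dimension $4j$} over $X$ consists of:
\begin{enumerate}
\item a flat projective morphism $f:Y\to X$ of finite presentation, whose nonempty fibers are Cohen--Macaulay of pure dimension $4j$;
\item a line bundle $M$ on $Y$ such that all $R^if_*M$ are vector bundles;
\item an isomorphism of $M^{\otimes2}$ with the dualizing sheaf $\omega_f$.
\end{enumerate}
Its \textsl{Witt degree} $\deg_W f\in W(X)$ is the class of the regular symmetric form
$$
R^{2j}f_*M\otimes R^{2j}f_*M\to R^{4j}f_*\omega_f\xrightarrow{\tr}\OO_X .
$$
An \textsl{oriented cover} is an oriented family of dimension $0$.
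\end{definition}

Oriented families and their Witt degrees are compatible with base change. Scaling the isomorphism (3) by a unit $u$ on $X$ multiplies the Witt degree by $\langle u\rangle$. Witt degrees multiply under fiber products of covers. The following example is Scharlau's transfer \cite{scharlau}.

\begin{example}\label{ex:monic}
Let $g\in\OO(X)[T]$ be monic of degree $2l+1$, and let $X_g\subset\A^1_X$ be its zero scheme. Take $M=\OO$, and let the trace be the coefficient of $T^{2l}$. The span of $1,\dots,T^{l-1}$ is totally isotropic with reduction $\langle1\rangle$, so $X_g\to X$ is an oriented cover of Witt degree 1. An oriented family over $X_g$ is also one over $X$, and its form over $X$ is obtained by composing with this trace. Consequently, if its Witt degree over $X_g$ is the pullback of $\alpha\in W(X)$, then its Witt degree over $X$ is $\alpha$.
\end{example}

\begin{lemma}\label{lem:transfer}
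Let $X$ have an ample line bundle and let $f:Y\to X$ be an oriented family.
\begin{enumerate}
\item If $f$ is a cover and a quadratic or alternating form $\EE$ becomes metabolic on $Y$, then $\deg_Wf\cdot[\EE]=0$.
\item If $X$ is noetherian with 2 invertible and $Z\subset X$ is closed, then $\deg_Wf$ annihilates the kernel of the map
$f^*:W^n_Z(X,\LL)\to W^n_{f^{-1}Z}(Y,f^*\LL)$
on Witt groups of perfect complexes with supports.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), if $\FF$ is a lagrangian of $f^*\EE$, then $f_*(M\otimes\FF)$ is a lagrangian of $f_*M\otimes\EE$.

For (2), let $f$ have dimension $4j$. The functor $Rf_*(M[2j]\otimes-)$ preserves perfect complexes and the support conditions. By Grothendieck duality it is duality preserving. By the projection formula, its composite with $f^*$ is the tensor product with the symmetric complex $Rf_*M[2j]$. The compatibilities needed here are those of \cite{CH1}, applied to quasi-coherent derived categories as in \cite{CH2}. Thus the Witt class of this complex kills $\ker f^*$. Since its cohomology sheaves are vector bundles, its truncation to negative degrees is a perfect sublagrangian. Sublagrangian reduction \cite{balmer} then shows that its class is $\pm\deg_Wf$.
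\end{proof}

\section{Degeneracy loci}

In this section $X$ is quasi-projective over $\Z$, and $p:P\to X$ is smooth and projective of relative dimension $n$. Fix a line bundle $\HH$ on $P$ that is very ample over $\Z$. Put $\omega=\omega_{P/X}$ and $\FF^*=\mathscr{H}om(\FF,\omega)$.

\subsection{General position}

We need sections that are in general position on every fiber at once. The method is close to the avoidance technique of \cite{GLL}. We use Example~\ref{ex:monic} to get rid of small residue fields.

\begin{lemma}\label{lem:general}
Let $\UU$ be a vector bundle on $P$ such that $\UU\otimes\HH^{-\dim X-1}$ is globally generated. Let $c\leq n$, and let $D$ be a closed subset of the total space of $\UU$ having codimension $\geq c$ in each fiber $\UU(z)$. Then there is a monic $g\in\Z[T]$ of odd degree such that, after base change to $X_g$, the bundle $\UU$ has a section $u$ for which $u^{-1}(D)$ has codimension $\geq c$ in every fiber of $p$.
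\end{lemma}
\begin{proof}
Put $t=\dim X+2$. Multiply generating sections of $\UU\otimes\HH^{1-t}$ by the monomials of degree $t-1$ in the coordinates of an immersion defined by $\HH$. Call the resulting sections $u_1,\dots,u_N$, and write $u_a=\sum a_iu_i$. For distinct points $z_1,\dots,z_t$ of a geometric fiber $P_x$, the linear map $a\mapsto(u_a(z_i))_i$ is surjective. Indeed, a product of $t-1$ linear forms can be chosen to vanish at all but one prescribed $z_i$.

Let $\Xi\subset\A^N\times X$ be the closed set of pairs $(a,x)$ with $\dim(u_a^{-1}(D)\cap P_x)>n-c$. For a geometric point $x$, consider the tuples $(a,z_1,\dots,z_t)$ with distinct $z_i\in u_a^{-1}(D)\cap P_x$. They form a set of dimension at most $N+t(n-c)$. Its fiber over each $a\in\Xi_x$ has dimension at least $t(n-c+1)$. Thus $\dim\Xi_x\leq N-t$, and $\dim\Xi\leq N-2$. The closure $Z$ of the image of $\Xi$ in $\A^N_\Z$ therefore has codimension $\geq2$ in every fiber over $\Spec\Z$. It remains to find a point of $\A^N\smallsetminus Z$ with values in a ring $R=\Z[T]/(g)$.

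Choose $q\geq2$ so that $Z$ is defined by polynomials of degree $<q$. Then $\A^N\smallsetminus Z$ has a point over every field with at least $q$ elements. Choose $g$ monic of odd degree $\geq q$ and irreducible modulo every prime $\leq q$. Then $R$ is a one-dimensional domain, and each of its residue fields has at least $q$ elements.

Take $a\in R^N$ outside the generic fiber of $Z$. It meets $Z$ only over a finite set $\Sigma$ of maximal ideals. Next take $b\in R^N$ that avoids $Z$ over $\Sigma$ and such that the line through $a$ and $b$ misses the generic fiber of $Z$. This is possible because the cone over that fiber with vertex $a$ has dimension $<N$, while congruence classes in $R^N$ are Zariski dense. The line meets $Z$ only over a finite set $\Sigma'\supset\Sigma$. Choose $\tau\in R$ congruent to 1 at $\Sigma$ and to 0 at $\Sigma'\smallsetminus\Sigma$. Then $a+\tau(b-a)$ avoids $Z$ everywhere.
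\end{proof}

\subsection{Self-dual resolutions}

Let $K=[K_c\to\dots\to K_0]$ be a complex of vector bundles on $P$ in which $K_0=\MM$ is a line bundle and $K_c=\MM^*$. The transposed complex $K^\sharp=[K_0^*\to\dots\to K_c^*]$ also ends in $\MM$. Let $Y\subset P$ be a closed subscheme of codimension $\geq c$ in every fiber. We call $K$ a \textsl{self-dual resolution} for $Y$ if both $K$ and $K^\sharp$ have the quotient $M=\MM|_Y$ of $\MM$ as their $H_0$, and both are exact elsewhere on every fiber of $p$.

In this situation, the local criterion for flatness shows that both complexes resolve $M$ and that $f:Y\to X$ is flat. The fibers of $f$ are Cohen--Macaulay of pure codimension $c$. Moreover,
$$
M=H_0(K^\sharp)=\mathscr{E}xt^c(M,\omega)=M^{-1}\otimes\omega_f ,
$$
so $M^{\otimes2}\cong\omega_f$. By transitivity of duality, the pairing on $Rf_*M$ is, up to sign, the one induced by the evaluation $K\otimes K^\sharp\to\omega[c]$ and the trace of $p$.

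\begin{lemma}\label{lem:degree}
Let $K$ be a self-dual resolution for $Y$ with $n-c=4j\geq0$, and let $0<l<c$. Suppose that all $R^qp_*K_i$ are vector bundles, and that those with $0<q<n$ vanish except for $\Gamma=R^{l+2j}p_*K_l$. Then $(f,M)$ is an oriented family, and its Witt degree is represented by a regular form on $\Gamma$. More precisely, $\Gamma=R^{2j}f_*M$ if $j>0$. If $j=0$, then $\Gamma=\Lambda^\perp/\Lambda$ for a totally isotropic subbundle $\Lambda\subset f_*M$.
\end{lemma}
\begin{proof}
Consider the spectral sequence $R^qp_*K_i\Rightarrow R^{q-i}f_*M$. Its differential $d_t$ sends position $(i,q)$ to $(i-t,q-t+1)$. For $t\geq2$, no such map can connect two of the row $q=0$, the row $q=n$, and the term $\Gamma$, since its source or target would lie outside $0\leq i\leq c$. So the sequence degenerates at $E_2$.

The abutment lies in degrees $0,\dots,4j$. Hence the row $q=0$ is exact except for a cokernel $\Lambda$ at $i=0$, and the row $q=n$ is exact except for a kernel $\Theta$ at $i=c$. The same is true on every fiber, so $\Lambda$ and $\Theta$ are vector bundles. If $j>0$, the direct images of $M$ are $\Lambda,\Gamma,\Theta$ in degrees $0,2j,4j$, and we are done.

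If $j=0$, we get subbundles $\Lambda\subset\Lambda'\subset f_*M$ with $\Lambda'/\Lambda=\Gamma$. Here $\Lambda$ is the image of $p_*\MM\to f_*M$, and $\Lambda'$ is the kernel of $f_*M\to R^np_*\MM^*=(p_*\MM)\dual$. These two maps are transposes up to sign, because the projection $K\to K_c[c]$ is dual to the inclusion $\MM\to K^\sharp$. Thus $\Lambda'=\Lambda^\perp$.
\end{proof}

\subsection{Pairs of lagrangians}

Let $(\EE,q)$ be an $\omega$-valued quadratic form on $P$ with polar form $b$. Let $\sA$ and $\sB$ be lagrangians of rank $m$, and identify $\EE/\sA=\sA^*$ and $\EE/\sB=\sB^*$. Put $i(z)=\dim\sA(z)\cap\sB(z)$. We call the pair \textsl{good} if $i(z)$ is odd everywhere and the locus $i(z)\geq3$ has codimension $\geq3$ in every fiber of $p$. Parts (1) and (2) below are a relative form of results in \cite[\S\S1--3]{EPW}.

\begin{lemma}\label{lem:pfaffian}
\leavevmode
\begin{enumerate}
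\item The parity of $i(z)$ is locally constant.
\item For a good pair, the locus $i(z)\geq3$ underlies a subscheme $Y$ with a self-dual resolution
$$
K=[\MM^*\to\sB\to\sA^*\to\MM].
$$
\item Suppose that Lemma~\ref{lem:degree} applies to this $K$ with $l=1$. Then the form on $\Gamma=R^{2j+1}p_*\sA^*$ is $\pm\tr(\eta\cup\partial\eta')$, where $\partial$ is the connecting map of $0\to\sA\to\EE\to\sA^*\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Near a point $z$, lift complements of $\sA(z)\cap\sB(z)$ in $\sA(z)$ and in $\sB(z)$ to summands of $\sA$ and $\sB$. These summands pair perfectly, so their sum splits off from $\EE$. The orthogonal complement contains lagrangians $\sA_2\subset\sA$ and $\sB_2\subset\sB$ of rank $i(z)$ that agree at $z$. Locally this complement is $H(\sA_2)$, and $\sB_2$ is the graph of an alternating map $\mu:\sA_2\to\sA_2^*$ vanishing at $z$. So $\sB\to\sA^*$ is locally the sum of $\mu$ and an isomorphism. This proves (1).

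For a good pair, let $\pi$ be the vector of signed submaximal pfaffians of $\mu$. Its entries define the locus where $i\geq3$. They therefore generate either the unit ideal or an ideal of grade $\geq3$ in the regular local ring of the fiber at $z$. By \cite[Thm.~2.1]{BE}, the complex
$$
0\to\OO\xrightarrow{\pi}\OO^{i(z)}\xrightarrow{\mu}\OO^{i(z)}\xrightarrow{\pi^t}\OO
$$
is exact at $z$ on the fiber, and hence also on $P$. In particular, the subsheaf $\sA\cap\sB$ of $\EE$ is invertible; call it $\MM^*$. The transpose $\EE\to\MM$ of its inclusion kills $\sA$ and $\sB$. This defines $K$, and both $K$ and $K^\sharp=[\MM^*\to\sA\to\sB^*\to\MM]$ have the cokernel of $\EE\to\MM$ as their $H_0$. The local description now gives (2).

For (3), let $J=[\sA\to\EE\to\MM]$, placed in homological degrees $2,1,0$. There are chain maps $J\to K$ and $J\to K^\sharp$. Both are the identity in degree 0 and the projection in degree 1. In degree 2 the first is zero and the second is the identity. They induce the same map $R^{2j}p_*J\to R^{2j}f_*M$. The only nonzero component of
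$$
J\otimes J\to K\otimes K^\sharp\to\omega[3]
$$
is the pairing $\EE\otimes\sA\to\omega$. So this composite factors through $J\to\sA^*[1]$ in the first variable and through $J\to\sA[2]$ in the second. In the derived category, the latter map is the former followed by $\pm\partial$. Finally, every local section of $\Gamma$ lifts locally to $R^{2j}p_*J$, because $R^{2j+1}p_*\MM=0$. The formula follows.
\end{proof}

Any pair can be made good by adding a sufficiently negative hyperbolic form and moving one lagrangian.

\begin{lemma}\label{lem:moving}
Let $k\geq m+2$ be such that $k+i(z)$ is odd everywhere, and put $\GG=(\HH^{-\nu})^{\oplus k}$ with $\nu\gg0$. After base change to some $X_g$ as in Lemma~\ref{lem:general}, the form $\EE'=\EE\perp H(\GG)$ has a lagrangian $\sB'\cong\sB\oplus\GG$ that makes a good pair with $\sA'=\sA\oplus\GG$.
\end{lemma}
\begin{proof}
Consider pairs $(\phi,a)$ consisting of a map $\phi:\GG\to\EE$ and an alternating map $a:\GG\to\GG^*$. They are the sections of
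$$
\UU=(\EE\otimes\HH^{\nu})^{\oplus k}\oplus(\omega\otimes\HH^{2\nu})^{\oplus\binom k2}.
$$
Let $\psi_\phi:\GG\to\GG^*$ be the upper triangular matrix with $\psi_\phi(v)(v)=-q(\phi v)$, and put $\psi=\psi_\phi+a$. Then
$$
\sB'=\{(y+\phi v,\ v,\ \psi v-\phi^ty): y\in\sB,\ v\in\GG\}\subset\EE\oplus\GG\oplus\GG^*
$$
is a subbundle isomorphic to $\sB\oplus\GG$. It is a lagrangian because $q(y+\phi v)+\psi(v)(v)-b(y,\phi v)=0$.

We compute its intersection with $\sA'$ at a geometric point, writing $A,B,G$ for the fibers. Put $I=A\cap B$ and $i=\dim I$, so that $A+B=I^\perp$. Let $G_0$ be the kernel of the map $G\to I^*$ induced by $\phi$, and let $h$ be the dimension of its cokernel. Then $\dim G_0=k-i+h$. The intersection is defined by the two conditions
$$
y+\phi v\in A,\qquad \psi v=\phi^ty .
$$
The first forces $v\in G_0$. Choose a linear map $y_0:G_0\to B$ with $y_0(v)+\phi v\in A$. The first condition then says that $y\in y_0(v)+I$. The restriction of $\phi^t$ to $I$ has kernel of dimension $h$, and its image is the annihilator of $G_0$. So the second condition can be met exactly when $v$ lies in the kernel of the form
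$$
\theta(v,v')=\psi(v)(v')-b(y_0(v),\phi v')
$$
on $G_0$. The intersection therefore has dimension $h+\dim\ker\theta$.

The form $\theta$ is alternating, since $\theta(v,v)=-q(y_0(v)+\phi v)=0$. Hence the intersection has dimension congruent to $k+i$ modulo 2, which is odd. The condition $h>0$ is empty if $i=0$, and otherwise has codimension $k-i+1\geq3$. For a fixed $\phi$ with $h=0$, the assignment $a\mapsto\theta$ is an affine surjection onto the alternating forms on the odd-dimensional space $G_0$. Among these, the forms with kernel of dimension $\geq3$ have codimension 3. Thus, for $\nu\gg0$, Lemma~\ref{lem:general} applies with $c=3$ to the closed set of $(\phi,a)$ where the intersection has dimension $\geq3$.
\end{proof}

\section{The annihilator of the Euler class}

The existence half of Theorem~2 holds in all characteristics.

\begin{theorem}\label{thm:existence}
Let $X$ be a scheme with an ample line bundle, $\VV$ a vector bundle of rank $r\geq1$, and $\alpha\in W(X)$ a class with $\alpha\cdot\lambda(\VV)=0$. Then $\VV$ acquires a quotient line bundle on an oriented family of dimension $d(r)$ and Witt degree $\alpha$.
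\end{theorem}
\begin{proof}
We may assume that $X$ is connected and quasi-projective over $\Z$. By Example~\ref{ex:monic}, it is enough to construct the family over some $X_g$. On $\P(\VV)$, write $\Omega^i$ for the relative differentials. There is an exact sequence
$$
0\to\Omega^1(1)\to\VV\to\OO(1)\to0,
$$
and $\omega_{\P(\VV)/X}=\det\VV\otimes\OO(-r)$; we omit pullbacks from $X$ from the notation. The bundle $\VV$ has a quotient line bundle on every scheme over $\P(\VV)$.

\smallskip
\emph{Even rank.} Let $r=2s$ and $d(r)=4j$. Put
$$
(P,\TT)=\begin{cases}
\bigl(\P(\VV),\ \OO(-s)\bigr) & \text{if $s$ is even,}\\
\bigl(\P(\VV)\times\P^2,\ \OO(-s)\boxtimes\Omega^1_{\P^2}\bigr) & \text{if $s$ is odd.}
\end{cases}
$$
In both cases $p:P\to X$ has relative dimension $n=4j+3$, and $Rp_*\TT=Rp_*\TT^*=0$. Let $S$ be a $\det\VV$-valued form of the same type as $\lambda^s\VV$. Then $S\otimes\TT$ is an $\omega$-valued quadratic form, and a lagrangian of $S$ gives one of $S\otimes\TT$. For odd $s$, this uses the quadratic form on a tensor product of two alternating forms that vanishes on pure tensors.

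In particular, $\EE_1=\lambda^s\VV\otimes\TT$ has the tautological lagrangian $\sA_1=\Omega^s(s)\otimes\TT$. The bundle $\sA_1^*$ is $\Omega^{s-1}$ for even $s$, and $\Omega^{s-1}\boxtimes\Omega^1_{\P^2}$ for odd $s$. Its only nonzero direct image is $R^{2j+1}p_*\sA_1^*\cong\OO_X$.

Represent $\alpha$ by a form $\FF$ of positive rank. By hypothesis there is a form $S_0$ with a lagrangian $\NN_0$ such that $S=(\FF\otimes\lambda^s\VV)\perp S_0$ has a lagrangian $\NN$. So $\EE=S\otimes\TT$ has the two lagrangians
$$
\sA=(\FF\otimes\sA_1)\oplus(\NN_0\otimes\TT),\qquad \sB=\NN\otimes\TT .
$$
Since $P$ is connected, Lemma~\ref{lem:pfaffian}(1) lets us fix $k$ as in Lemma~\ref{lem:moving}. For $\nu\gg0$ we obtain a good pair $\sA',\sB'$ over some $X_g$. It defines a subscheme $Y$ with a self-dual resolution
$$
K=[\MM^*\to\sB\oplus\GG\to\sA^*\oplus\GG^*\to\MM].
$$

We check the hypotheses of Lemma~\ref{lem:degree}. On each fiber $K$ is exact outside codimension 3, so its determinant there is trivial. This gives, on each fiber,
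$$
\MM^{\otimes2}\cong\det\sA^*\otimes(\det\sB)^{-1}\otimes\omega^{k+1}\otimes\HH^{2\nu k}.
$$
Thus for large $\nu$ both $\MM$ and $\omega\otimes\HH^\nu$ are ample on the fibers, which are products of projective spaces. It follows that $\MM$ and $\GG^*$ have fiberwise cohomology only in degree 0, while $\MM^*$ and $\GG$ have it only in degree $n$. Also $Rp_*\sB=0$. So Lemma~\ref{lem:degree} applies with $l=1$ and
$$
\Gamma=R^{2j+1}p_*(\EE'/\sA')=\FF\otimes R^{2j+1}p_*(\EE_1/\sA_1)\cong\FF .
$$

The pair $(\EE',\sA')$ is the orthogonal sum of $\FF\otimes(\EE_1,\sA_1)$ and pairs that contribute nothing to $\Gamma$. By Lemma~\ref{lem:pfaffian}(3), the form on $\Gamma$ is therefore $\FF\otimes\langle u\rangle$ for a function $u$. It is regular, so $u$ is a unit. After scaling the orientation by $u^{-1}$, the family $Y$ has Witt degree $\alpha$.

\smallskip
\emph{Odd rank.} The case just proved, applied to $\OO_X^4$, gives an oriented cover of any prescribed Witt degree. Taking fiber products, we may thus assume that $\alpha=1$. There is nothing more to prove if $r=1$, so let $r=2l+1\geq3$ and $P=\P(\VV)$.

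Apply Lemma~\ref{lem:general} with $c=2l$ to the zero section of $T_{P/X}\otimes\HH^\nu$, where $\nu\gg0$. Over some $X_g$ we get a section whose zero scheme $Y$ has finite fibers. The Koszul complex of this section, twisted by $\HH^{\nu l}$, is a self-dual resolution for $Y$ with
$$
K_i=\Omega^i\otimes\HH^{\nu(l-i)}.
$$
By Serre vanishing and duality, $K_i$ has fiberwise cohomology only in degree 0 for $i<l$, and only in degree $2l$ for $i>l$. The only nonzero direct image of $K_l$ is $R^lp_*\Omega^l\cong\OO$. By Lemma~\ref{lem:degree}, $Y$ is an oriented cover of Witt degree $\langle u\rangle$ for a unit $u$, and we rescale as before.
\end{proof}

\begin{corollary}\label{cor:main}
Let $X$ have an ample line bundle and let $\VV$ have rank $r\geq1$. If $d(r)>0$, assume that 2 is invertible. The annihilator of $\lambda(\VV)$ in $W(X)$ is the set of Witt degrees of the oriented families of dimension $d(r)$ on which $\VV$ has a quotient line bundle. The same holds for sub-line bundles.
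\end{corollary}
\begin{proof}
One inclusion is Theorem~\ref{thm:existence}. The other is trivial for odd $r$. For even $r$ it follows from Pascal's rule and Lemma~\ref{lem:transfer}, after noetherian approximation. For sub-line bundles, apply the result to $\VV\dual$.
\end{proof}

\section{Sharpness}

\subsection{The relative dimension}

In this subsection the base schemes are smooth over $\C$. We use the following known facts.

Witt groups with supports are represented by a motivic ring spectrum $\KW$. Koszul complexes give compatible Thom classes for symplectic bundles in Witt theory, Grothendieck--Witt theory and $K$-theory \cite{PW2}, \cite{ananyevskiy}. The homotopy sheaves of $\KW$ are $\underline W[\beta^{\pm1}]$, where $\underline W$ is the Witt sheaf and $\beta$ is the periodicity element. The connective cover $\kw$ of $\KW$ is a ring spectrum with homotopy sheaves $\underline W[\beta]$; see \cite[\S6]{BH}. In particular,
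$$
\kw^*(\Spec\C)=\F_2[\beta],\qquad\beta\in\kw^{-4},
$$
so signs can be ignored. For a closed subset $Z\subset X$, we have
\begin{equation}\label{eq:supports}
\kw^n_Z(X)\xrightarrow{\ \sim\ }W^n_Z(X)\qquad\text{if }\operatorname{codim}Z\geq n-1 .
\end{equation}
Indeed, the cofiber of $\kw\to\KW$ has homotopy sheaves only in degrees $\leq-4$, and $H^i_Z(X,\underline W)=0$ for $i<\operatorname{codim}Z$ by the Gersten resolution.

By \eqref{eq:supports}, the Thom classes lift uniquely to $\kw$, so the theory of Panin--Walter \cite{PW1} applies to it. A symplectic bundle has Borel classes $b_i\in\kw^{2i}$. They are unchanged by adding trivial symplectic planes, and the top one is the Euler class, which we denote by $e^{\kw}$. Let $\UU$ be the tautological rank 2 bundle on the smooth affine variety $\HP^s=\mathrm{Sp}_{2s+2}/(\mathrm{Sp}_2\times\mathrm{Sp}_{2s})$. Then
\begin{equation}\label{eq:HP}
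\kw^*(X\times\HP^s)=\kw^*(X)[y]/(y^{s+1}),\qquad y=e^{\kw}(\UU),
\end{equation}
and likewise for the other three theories.

\begin{lemma}\label{lem:obstruction}
Let $\VV$ be a symplectic bundle of rank $r$ on a smooth connected affine complex variety $X$. If $\VV$ acquires a sub- or quotient line bundle on an oriented family $f:Y\to X$ of dimension $4l$ and Witt degree 1, then $\beta^l e^{\kw}(\VV)=0$.
\end{lemma}
\begin{proof}
Since $\VV$ is self-dual, $f^*\VV$ has a quotient bundle $\WW$ of rank $r-1$. The sections of $\VV$ generate $\WW$. So for a general section $\sigma$ of $\VV$, the induced section $\bar\sigma$ of $\WW$ vanishes on a closed set of dimension at most $\dim X+4l-r+1$. The image $Z$ of this set in $X$ has codimension at least $r-4l-1$. It contains the zeros of $\sigma$, because $f$ is surjective.

Let $\kappa\in\kw^r_Z(X)$ be the pullback of the Thom class along $\sigma$. Its image in $W^r_Z(X)$ is the Koszul complex of $\sigma$. On $Y$, the Koszul complex $\ext{\bullet}\WW\dual$ of $\bar\sigma$ is a lagrangian subcomplex of $\ext{\bullet}f^*\VV\dual$, and it is supported on $f^{-1}Z$. By Lemma~\ref{lem:transfer}(2), the image of $\kappa$ in $W^r_Z(X)$ is zero. Now \eqref{eq:supports} with $n=r-4l$ gives $\beta^l\kappa=0$. Forgetting supports proves the lemma.
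\end{proof}

The plan is to kill the Euler class in Witt theory by trivializing a symplectic bundle that has only one nonzero Borel class.

\begin{lemma}\label{lem:borel}
Let $s=2j+1\geq3$. There is a symplectic bundle $\EE$ on $B=\HP^s$ whose Borel classes in $\kw^*(B)$ are $b_1(\EE)=\beta^jy^s$ and $b_i(\EE)=0$ for $i\geq2$.
\end{lemma}
\begin{proof}
By \eqref{eq:HP}, $\kw^*(B)$ injects into $W^*(B)$, so we may compute in Witt theory. Since $B$ is affine, the class $([\UU]-[H(\OO)])^s\in GW^{2s}(B)\cong GW^2(B)$ equals $[\EE]-m[H(\OO)]$ for a symplectic bundle $\EE$ of some rank $2m$. The first Borel class of a symplectic bundle in Witt theory is its Witt class. Hence $b_1(\EE)=\beta^jy^s$.

We have $K_0(B)=\Z[z]/(z^{s+1})$ with $z=[\UU]-2$, and duality acts trivially on this ring. Forgetting forms therefore gives a ring map
$$
W^0(B)\oplus W^2(B)\to K_0(B)/2,\qquad y\mapsto z .
$$
It is bijective, and it takes $W^0(B)$ onto the even polynomials in $z$. Because Borel classes lift to Grothendieck--Witt theory, it takes $b_i(\EE)$ to the reduction of the $K$-theoretic Borel class $b_i^K$. Use the splitting principle to write $\EE$ as a sum of symplectic planes $\UU_\nu$. Up to sign, $b_i^K$ is the $i$th elementary symmetric function of the classes $z_\nu=[\UU_\nu]-2$, whose sum is $z^s$.

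Define integers $a_{ik}$ by
$$
(x+x^{-1}-2)^i=\sum_{k=1}^i a_{ik}\,(x^k+x^{-k}-2).
$$
Dividing by $x+x^{-1}-2$ and setting $x=1$ gives $\sum_k a_{ik}k^2=0$ for $i\geq2$. The Adams operations satisfy $\psi^kz\equiv k^2z$ modulo $z^2$. So the power sums of the $z_\nu$ are
$$
p_i=\sum_k a_{ik}\,\psi^k(z^s)=\Bigl(\sum_k a_{ik}k^{2s}\Bigr)z^s ,
$$
and for $i\geq2$ these are even multiples of $z^s$. Since $z^{2s}=0$ and $K_0(B)$ is torsion-free, Newton's identities give $b_i^K=\pm p_i/i\in\Z z^s$.

For odd $i\geq3$, this is an even multiple of $z^s$. For even $i$, its reduction modulo 2 is both a multiple of $z^s$ and an even polynomial. It vanishes because $s$ is odd.
\end{proof}

\begin{theorem}\label{thm:optimal}
Let $j\geq1$ and let $r$ be $4j+2$ or $4j+4$. There is a symplectic bundle $\VV$ of rank $r$ on a smooth connected affine complex variety such that
$$
\beta^je^{\kw}(\VV)=0\qquad\text{and}\qquad\beta^{j-1}e^{\kw}(\VV)\neq0 .
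$$
Consequently $\lambda(\VV)=0$, but $\VV$ acquires no sub- or quotient line bundle on any oriented family of Witt degree 1 and dimension less than $4j=d(r)$.
\end{theorem}
\begin{proof}
First let $r=2s=4j+2$, and take $B$ and $\EE$ from Lemma~\ref{lem:borel}. Put $X_m=B$ and $\EE_m=\EE$. Given a symplectic bundle $\EE_i$ of rank $2i$ on $X_i$, let $X_{i-1}\to X_i$ be the scheme of pairs of vectors $v,w$ in $\EE_i$ with $\langle v,w\rangle=1$. Let $\EE_{i-1}$ be their orthogonal complement. All the $X_i$ are smooth, connected and affine.

The scheme $X_{i-1}$ is an affine space bundle over the complement of the zero section of $\EE_i$. Also $e^{\kw}(\EE_i)=b_i(\EE)$. So there are Gysin sequences of $\kw^*(X_i)$-modules
$$
\kw^{n-2i}(X_i)\xrightarrow{b_i(\EE)}\kw^n(X_i)\to\kw^n(X_{i-1})\to\kw^{n-2i+1}(X_i)\xrightarrow{b_i(\EE)}\kw^{n+1}(X_i).
$$
For $i\geq2$ the outer maps vanish, so $\kw^*(X_{i-1})$ is free over $\kw^*(X_i)$ with a basis containing 1. Hence there is a graded $\kw^*(B)$-linear retraction $\rho:\kw^*(X_1)\to\kw^*(B)$.

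Let $\VV$ be the pullback of $\UU^{\oplus s}$ to $X_0$, so that $e^{\kw}(\VV)=y^s$. Since $\EE$ is trivial on $X_0$, we have $\beta^jy^s=b_1(\EE)=0$ there. Suppose that the class $\beta^{j-1}y^s$, which has degree 6, also vanishes on $X_0$. The Gysin sequence for $i=1$ then gives $\beta^{j-1}y^s=\beta^jy^sa$ on $X_1$, for some $a\in\kw^4(X_1)$. Applying $\rho$, we get
$$
\beta^{j-1}y^s=\beta^jy^s\rho(a)\qquad\text{in }\F_2[\beta,y]/(y^{s+1}).
$$
But $\rho(a)$ has positive degree, so it is divisible by $y$. The right side is thus zero and the left side is not, a contradiction.

For $r=4j+4$, take $\VV\oplus\UU$ on $X_0\times\HP^1$ and use \eqref{eq:HP}. The final assertion follows from the invertibility of $\beta$ in Witt theory and from Lemma~\ref{lem:obstruction}.
\end{proof}

\subsection{Stable metabolicity}\label{subsec:sM}

The cover in Theorem~1 cannot be omitted, for either projective or affine fourfolds. The projective example also answers the question, raised in \cite[\S4.2]{auel}, of whether (sM) holds for all proper schemes over a field.

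\begin{example}
Work over a field $k$ of characteristic $\neq2$. Let $\VV$ be the pullback of $T_{\P^4}(-1)$ under the map $\P^4\to\P^4$ that squares the coordinates. Then $\det\VV=\OO(2)$, so $\lambda^2\VV\otimes\OO(-1)$ is $\OO$-valued. It is hyperbolic at a rational point, and $W(\P^4)=W(k)$ by Arason \cite{arason}. Hence $\lambda(\VV)=0$. On the other hand,
$$
\deg c_4(\VV(t))=t^4+2t^3+4t^2+8t+16>0
$$
for all $t\in\Z$, so $\VV$ has no sub- or quotient line bundle. By Proposition~\ref{prop:klein}, the form $\lambda^2\VV$ is stably metabolic but not metabolic.
\end{example}

The affine examples use hypersurfaces all of whose closed points have degree divisible by a given prime, an idea of Mohan Kumar \cite{MK}. They show in addition that Proposition~\ref{prop:klein} fails in every higher even rank, even if all subbundles of odd rank are allowed.

\begin{proposition}
For every $r=2s\geq2$, there is a vector bundle $\VV$ of rank $r$ on an affine open subset $X\subset\P^r_\Q$ such that $\lambda(\VV)=0$ and $\VV$ has no subbundle of odd rank. If $r\geq6$, then $\lambda^s\VV$ is metabolic.
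\end{proposition}
\begin{proof}
Choose a prime $\ell>r+1$ with $\ell\equiv-1 \bmod (r+1)$, a cyclic extension $F/\Q$ of degree $\ell$, and linearly independent elements $\theta_0,\dots,\theta_r\in F$. Let $Z$ be the hypersurface $N_{F/\Q}(\sum\theta_ix_i)=0$. Put $X=\P^r\smallsetminus Z$ and $\VV=T_{\P^r}(-1)|_X$. The scheme $X_F$ misses a hyperplane, so $\VV$ is trivial on it. Hence $\lambda(\VV)=0$ by Example~\ref{ex:monic} and Lemma~\ref{lem:transfer}(1).

The norm form stays anisotropic over extensions of degree prime to $\ell$. So every closed point of $Z$, and hence every subvariety of $Z$, has degree divisible by $\ell$. It follows that $CH^*(X)/\ell=\F_\ell[h]/(h^{r+1})$, where $h$ is the hyperplane class. A subbundle of odd rank would give a factor of odd degree of $c(\VV)=1+h+\dots+h^r$ in $\F_\ell[h]$. But Frobenius acts on the roots of this polynomial by inversion, without fixed points, so its irreducible factors are all quadratic.

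If $r\geq6$, then $\frac12\binom{2s}{s}>\dim X$, and a standard cancellation argument applies. Metabolic forms on $X$ are hyperbolic, so $\lambda^s\VV\perp H(\OO^t)$ is hyperbolic for some $t$. By induction, it suffices to show that $\EE$ is metabolic whenever $\EE\perp H(\OO)\cong H(\NN)$ and $\EE$ has rank $2m>2\dim X$.

Write the isotropic generator $e$ of $\OO\subset H(\OO)$ as $(x,\xi)\in H(\NN)$. The graph of an alternating map $a$ (a symmetric map, if $s$ is odd) is a lagrangian $\NN'$ of $H(\NN)$. At any given point, the condition $a(x)=\xi$ is either impossible or of codimension $\geq m$. So for general $a$, the section $e$ lies in no fiber of $\NN'$. Then $\NN'\cap e^\perp$ maps isomorphically onto a lagrangian of $e^\perp/\OO e\cong\EE$.
\end{proof}

\subsection{The Grothendieck--Witt Euler class}

One might hope to avoid covers by using the finer class $e(\VV)\in GW^r(X,\det\VV\dual)$. For a bundle of rank $r$ on a noetherian affine scheme of dimension $r$ with 2 invertible, Fasel--Srinivas \cite{FS} proved that this class detects free summands of rank one when $r\leq3$. They asked about larger $r$, and the case $r=4$ is taken up at the end of \cite{auel}. Their bound is optimal.

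\begin{proposition}
For every $r\geq4$, there is a vector bundle $\VV$ of rank $r$ on a smooth real affine variety $X$ of dimension $r$ such that $e(\VV)=0$ in $GW^r(X,\det\VV\dual)$ and $\VV$ has no nowhere vanishing section.
\end{proposition}
\begin{proof}
Let $U_n\subset\P^n_\R$ be the complement of the quadric $\sum x_i^2=0$, and put $X=U_2\times U_1^{r-2}$. Let $\LL_0,\dots,\LL_{r-2}$ be the pullbacks of $\OO(1)$ from the factors. Each has trivial square. Put
$$
\WW=(\LL_0\otimes\LL_1)\oplus\LL_0\oplus\LL_1\oplus\dots\oplus\LL_{r-3},\qquad\VV=\WW\oplus\LL_{r-2}.
$$
By \cite[Prop.~3.5]{auel}, $e(\VV)$ is the hyperbolic class of $\sum(-1)^i[\ext i\WW\dual]\in K_0(X)$. With $a=[\LL_0]$ and $b=[\LL_1]$, this sum is divisible by $(1-a)(1-b)(1-ab)$. That product is zero because $a^2=b^2=1$. So $e(\VV)=0$.

On $X(\R)=\R\P^2\times(\R\P^1)^{r-2}$, put $w_{(i)}=w_1(\LL_i)$. The top Stiefel--Whitney class of $\VV$ is
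$$
(w_{(0)}+w_{(1)})\,w_{(0)}w_{(1)}\cdots w_{(r-2)}=w_{(0)}^2\,w_{(1)}\cdots w_{(r-2)}\neq0 .
$$
Hence every section of $\VV$ has a zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ananyevskiy} A.~Ananyevskiy, \emph{On the relation of special linear algebraic cobordism to Witt groups}, Homology Homotopy Appl. \textbf{18} (2016).

\bibitem{arason} J.~K.~Arason, \emph{Der Wittring projektiver R\"aume}, Math. Ann. \textbf{253} (1980).

\bibitem{auel} A.~Auel, \emph{Vector bundles of rank four and $\mathsf A_3=\mathsf D_3$}, arXiv:1107.2466.

\bibitem{BH} T.~Bachmann and M.~J.~Hopkins, \emph{$\eta$-periodic motivic stable homotopy theory over fields}, arXiv:2005.06778.

\bibitem{balmer} P.~Balmer, \emph{Triangular Witt groups}, Part I, $K$-Theory \textbf{19} (2000); Part II, Math. Z. \textbf{236} (2001).

\bibitem{BE} D.~Buchsbaum and D.~Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. \textbf{99} (1977).

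\bibitem{CH1} B.~Calm\`es and J.~Hornbostel, \emph{Tensor-triangulated categories and dualities}, Theory Appl. Categ. \textbf{22} (2009).

\bibitem{CH2} B.~Calm\`es and J.~Hornbostel, \emph{Push-forwards for Witt groups of schemes}, Comment. Math. Helv. \textbf{86} (2011).

\bibitem{EPW} D.~Eisenbud, S.~Popescu, and C.~Walter, \emph{Lagrangian subbundles and codimension 3 subcanonical subschemes}, Duke Math. J. \textbf{107} (2001).

\bibitem{FS} J.~Fasel and V.~Srinivas, \emph{Chow--Witt groups and Grothendieck--Witt groups of regular schemes}, Adv. Math. \textbf{221} (2009).

\bibitem{GLL} O.~Gabber, Q.~Liu, and D.~Lorenzini, \emph{Hypersurfaces in projective schemes and a moving lemma}, Duke Math. J. \textbf{164} (2015).

\bibitem{HJNY} M.~Hoyois, J.~Jelisiejew, D.~Nardin, and M.~Yakerson, \emph{Hermitian K-theory via oriented Gorenstein algebras}, arXiv:2103.15474.

\bibitem{HL} M.~Hoyois and M.~Land, \emph{Grothendieck--Witt theory of derived schemes}, arXiv:2508.08905.

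\bibitem{knebusch} M.~Knebusch, \emph{Symmetric bilinear forms over algebraic varieties}, Queen's Papers in Pure and Appl. Math. \textbf{46} (1977).

\bibitem{KMRT} M.-A.~Knus, A.~Merkurjev, M.~Rost, and J.-P.~Tignol, \emph{The book of involutions}, Amer. Math. Soc., 1998.

\bibitem{MK} N.~Mohan Kumar, \emph{Stably free modules}, Amer. J. Math. \textbf{107} (1985).

\bibitem{nenashev} A.~Nenashev, \emph{On the Witt groups of projective bundles and split quadrics: geometric reasoning}, J. K-Theory \textbf{3} (2009).

\bibitem{PW1} I.~Panin and C.~Walter, \emph{Quaternionic Grassmannians and Borel classes in algebraic geometry}, St. Petersburg Math. J. \textbf{33} (2022).

\bibitem{PW2} I.~Panin and C.~Walter, \emph{On the motivic commutative ring spectrum $\mathbf{BO}$}, St. Petersburg Math. J. \textbf{30} (2019).

\bibitem{scharlau} W.~Scharlau, \emph{Zur Pfisterschen Theorie der quadratischen Formen}, Invent. Math. \textbf{6} (1969).

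\bibitem{TT} R.~W.~Thomason and T.~Trobaugh, \emph{Higher algebraic K-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990.

\bibitem{walter} C.~Walter, \emph{Grothendieck--Witt groups of projective bundles}, preprint, 2003.

\end{thebibliography}

\end{document}
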